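\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hp}{\hat{p}}
\newcommand{\lp}{\check{p}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\nxt}{\mathrm{next}}

\title{Endowment Equilibrium Through Two Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market with submodular buyers may have no Walrasian equilibrium. Babaioff, Dobzinski and Oren showed that an equilibrium always exists if buyers overvalue the items they own by a factor $\alpha=2$, and that no factor below $3/2$ suffices. Their work left open the smallest sufficient factor, and whether such an \emph{endowment equilibrium} can be found efficiently. We settle both questions. Much as in the two-price equilibrium of Feldman, Shabtai and Wolfenfeld, we attach to each item one price for its owner and another for the rest of the market, and study the gap between them.

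The smallest sufficient factor is exactly $2$. With $m$ items it is $2-\Theta(1/m)$. Moreover, no constant factor, however large, makes an equilibrium easy to find. For every $\alpha\ge2$, the problem requires $2^{\Omega(\sqrt m)}$ bits of communication, and it is PLS-complete for explicitly given valuations. All the negative results hold for two buyers with coverage valuations.
\end{abstract}

\section{Introduction}

A combinatorial market has a set $[m]$ of indivisible items and $n\ge2$ buyers. Buyer $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. An allocation $\bS=(S_1,\ldots,S_n)$ gives the buyers disjoint bundles, and its welfare is $\sum_i v_i(S_i)$. A \emph{Walrasian equilibrium} consists of an allocation and item prices at which each buyer holds a favorite bundle and unsold items are free.

Such an equilibrium exists when the valuations are gross substitutes \cite{KC82}, but can fail to exist when they are only submodular \cite{GS99}. Babaioff, Dobzinski and Oren \cite{BDO18} found that a well-documented bias restores existence. People tend to value a good more once they own it \cite{KKT90}. In an \emph{$\alpha$-endowment equilibrium} ($\alpha$-EE), each buyer multiplies the value of what she owns by $\alpha$, and the market is in Walrasian equilibrium for these inflated valuations.

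The main theorem of \cite{BDO18} is that every submodular market has a $2$-EE. In fact, every local optimum of the welfare can be supported. The same paper gives a submodular market that needs $\alpha\ge3/2$. Local optima are hard to find \cite{BDO18,BDN19}, but this does not make equilibria hard to find: an equilibrium allocation need not be a local optimum, and the set of equilibria grows with $\alpha$. Two questions were thus left open.

\medskip\noindent\textbf{Question 1:} What is the smallest $\alpha$ for which every submodular market has an $\alpha$-EE?

\medskip\noindent\textbf{Question 2:} Can an $\alpha$-EE of a submodular market be found efficiently, for $\alpha=2$ or for some larger constant?

\medskip\noindent\textbf{Two prices per item.}
Feldman, Shabtai and Wolfenfeld \cite{FSW22} proposed giving each item two prices, one for its owner and one for everybody else. They measured the distance from Walrasian equilibrium by the gap between these prices, which they called \emph{discrepancy}. They also showed that a strong enough endowment effect compensates for this gap, but did not study either question above.

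We consider a similar pair of prices for each item, and borrow their term for the gap. The \emph{holding price} of an item is its marginal value to its owner, and its \emph{outside price} is its largest marginal value to another buyer. In an optimal allocation, a large gap between the two leaves room for a single price that deters deviations. A small gap limits how well one item can replace another, and this also deters deviations. In the other direction, the outside price in an $\alpha$-EE is at most $\alpha$ times the holding price. We show that this restriction alone can force an allocation to carry out a computation.

\subsection{Our Results}

Let $\alpha^*(m)$ be the infimum of the values $\alpha\ge1$ for which every submodular market with $m$ items has an $\alpha$-EE. We begin by lowering the factor $2$ of \cite{BDO18} for each fixed $m$.

\medskip\noindent\textbf{Theorem 1:} (see Theorem~\ref{thm:exist}) Every submodular market has a $(2-\frac1{2m})$-EE with optimal welfare.

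\medskip
Up to the constant in the second term, no further improvement is possible.

\medskip\noindent\textbf{Theorem 2:} (see Theorem~\ref{thm:nonexist}) For every $m\ge5$ and $1\le\alpha<2-\frac2{m-2}$, some market with $m$ items and two coverage buyers has no $\alpha$-EE.

\medskip
Hence $\alpha^*(m)=2-\Theta(1/m)$, and the answer to Question~1 is $2$. The same answer holds for budget-additive buyers (Appendix~\ref{app:ba}). Our main result answers Question~2 negatively for all constants at once.

\medskip\noindent\textbf{Main Theorem:} (see Theorem~\ref{thm:hard}) For every fixed $\alpha\ge2$, finding an $\alpha$-EE for two coverage buyers requires $2^{\Omega(\sqrt m)}$ bits of randomized communication. When the valuations are given explicitly, the problem is PLS-complete.

\medskip
The hard valuations take integer values with $O(m^2)$ bits. The communication bound therefore also rules out algorithms that make polynomially many value and demand queries.

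\paragraph{Open Problems:}
Our bounds on $2-\alpha^*(m)$ differ by a factor of about $4$. We do not know whether the communication bound can be raised to $2^{\Omega(m)}$ with values of polynomial length. The complexity of finding a $2$-EE for budget-additive buyers is also not resolved here.

\subsection{Additional Related Work}

Ezra, Feldman and Friedler \cite{EFF20} study a broader family of endowment effects, and show that a different, stronger effect yields equilibria for XOS buyers. Our results concern the original multiplicative model of \cite{BDO18}. Other relaxations of Walrasian equilibrium allow bundling \cite{FGL13}, or consider only deviations that add items \cite{FKL12}. For submodular buyers, an equilibrium of the latter kind can be computed greedily \cite{CKS08,FKL12}, in contrast to our main theorem.

Babichenko, Dobzinski and Nisan \cite{BDN19} proved that finding an exact local optimum of the welfare requires exponential communication for two submodular buyers. We reduce from their local search problem on the hypercube. Our proof shows that hardness persists when an item is required to move only if the gain exceeds $\alpha$ times the loss.

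Our reduction borrows three devices from the work of Skopalik and V\"ocking \cite{SV08} on approximate equilibria of congestion games: widely separated weights, locks, and a stored lower bound on the objective. Scheder and Tantow \cite{ST25} prove related PLS-completeness results for satisfiability with lexicographic weights. Our setting has two further constraints. All literals of a clause must have the same sign, and each buyer must build her clauses from her own input.

\section{Preliminaries}

We write $v(T\mid S)=v(S\cup T)-v(S)$, and use $S+j$ and $S-j$ for adding and removing an item. For a vector $\bp$ we write $p(T)=\sum_{j\in T}p_j$. We use three classes of valuations.
\begin{itemize}
\item Submodular: $v(j\mid S)\ge v(j\mid T)$ whenever $S\subseteq T$ and $j\notin T$.
\item Coverage: the buyer has a list of sets of items, called \emph{needs}, each with a positive weight. The value $v(S)$ is the total weight of the needs that intersect $S$.
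\item Budget-additive: $v(S)=\min\{B,\sum_{j\in S}c_j\}$ for some $B,c_1,\ldots,c_m\ge0$.
\end{itemize}
The last two classes are contained in the first. For a submodular $v$, a set $A$ disjoint from $S$, and $R\subseteq S$, telescoping gives
\begin{equation}\label{eq:sub}
v(A\mid S)\le\sum_{a\in A}v(a\mid S),
\qquad
v(R\mid S\setminus R)\ge\sum_{r\in R}v(r\mid S-r).
\end{equation}

\subsection{Endowment Equilibrium}

\begin{definition}[\textbf{$\alpha$-endowment equilibrium} \cite{BDO18}]
Let $\alpha\ge1$. An allocation $\bS$ and prices $\bp\ge0$ form an $\alpha$-EE if:
\begin{enumerate}
\item \textbf{Utility maximization:} For each buyer $i$, the bundle $T=S_i$ maximizes
\[
v_i(T)+(\alpha-1)\,v_i(T\cap S_i)-p(T).
\]
\item \textbf{Market clearance:} Every unallocated item has price $0$.
\end{enumerate}
\end{definition}

Write $T=(S_i\setminus R)\cup A$, where $R\subseteq S_i$ and $A\cap S_i=\emptyset$. Utility maximization says that for all such $A$ and $R$,
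\begin{equation}\label{eq:ee}
v_i(T)-v_i(S_i)\le p(A)-p(R)+(\alpha-1)\,v_i(R\mid S_i\setminus R).
\end{equation}
In particular, an $\alpha$-EE remains an equilibrium when $\alpha$ increases.

\section{The Two Prices of an Allocation}

This section defines the two prices and proves the two facts about them that we need.

\begin{definition}[\textbf{Two prices and discrepancy}]
Let $\bS$ be an allocation and let $j\in S_i$. The \emph{holding price} and the \emph{outside price} of $j$ are
\[
\hp_j=v_i(j\mid S_i-j),
\qquad
\lp_j=\max_{k\ne i}v_k(j\mid S_k).
\]
The \emph{discrepancy} of $j$ is $d_j=\hp_j-\lp_j$.
\end{definition}

Unlike the prices in \cite{FSW22}, these are determined by the allocation, and they need not deter deviations that involve several items. The discrepancy $d_j$ is nonnegative exactly when moving $j$ alone cannot raise the welfare.

\begin{lemma}\label{lem:bracket}
In an $\alpha$-EE $(\bS,\bp)$, every allocated item satisfies $\lp_j\le p_j\le\alpha\hp_j$. Every unallocated item has marginal value $0$ for all buyers.
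\end{lemma}

\begin{proof}
For a buyer $k$ who does not hold $j$, Inequality~\eqref{eq:ee} with $A=\{j\}$ and $R=\emptyset$ gives $v_k(j\mid S_k)\le p_j$. This proves the lower bound and the last statement. For the owner of $j$, taking $A=\emptyset$ and $R=\{j\}$ gives $p_j\le\alpha\hp_j$.
\end{proof}

Call an allocation \emph{2-optimal} if it allocates all items and its welfare cannot be raised by reassigning at most two of them. In such an allocation, the price gaps bound how much a new item can reduce the marginal value of an old one.

\begin{lemma}\label{lem:pair}
Let $\bS$ be a 2-optimal allocation in a submodular market. Fix a buyer $i$ and items $r\in S_i$ and $a\notin S_i$, and put $e_a=\hp_a-v_i(a\mid S_i)$. Then $e_a\ge d_a\ge0$, and
\[
v_i(r\mid S_i+a-r)\ \ge\ \hp_r-d_r-e_a\ =\ \lp_r-e_a .
\]
\end{lemma}

\begin{proof}
We have $e_a\ge d_a$ by the definition of $\lp_a$, and $d_a\ge0$ by 2-optimality. Move $a$ from its owner to $i$, which changes the welfare by $-e_a$. Then move $r$ to a buyer $k\ne i$ who attains $\lp_r$. Her bundle at this point is $S_k$ or $S_k-a$, so by submodularity she gains at least $\lp_r$. Buyer $i$ loses $v_i(r\mid S_i+a-r)$. The total change is at most $0$, which is the claim.
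\end{proof}

\section{Existence in Markets with Submodular Buyers}

The $2$-EE of \cite{BDO18} sells each item at its holding price. Here we use the midpoint of the two prices instead.

\begin{theorem}\label{thm:exist}
Let $\bS$ be a 2-optimal allocation in a submodular market with $m$ items, and let $p_j=(\hp_j+\lp_j)/2$. Then $(\bS,\bp)$ is an $\alpha$-EE for every $\alpha\ge2-\frac1{2m}$. In particular, such an equilibrium exists with optimal welfare.
\end{theorem}

\begin{proof}
Fix a buyer $i$, and write $v=v_i$ and $S=S_i$. Let $T=(S\setminus R)\cup A$ be a deviation, and let $e_a$ be as in Lemma~\ref{lem:pair}. Define
\begin{align*}
L&=v(R\mid S\setminus R),\\
X&=v(A\mid S\setminus R)-\sum_{a\in A}v(a\mid S),\\
\sigma&=\Big(p(A)-\sum_{a\in A}v(a\mid S)\Big)+\big(L-p(R)\big).
\end{align*}
Here $X$ is the extra value that $A$ has as a replacement for $R$, and $\sigma$ is the slack provided by the prices. Since $v(T)-v(S)=v(A\mid S\setminus R)-L$, Inequality~\eqref{eq:ee} is equivalent to
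\begin{equation}\label{eq:goal}
X\le\sigma+(\alpha-1)L .
\end{equation}

We first bound the slack. By \eqref{eq:sub} and 2-optimality, $L\ge\hp(R)\ge\lp(R)$. Hence $L-p(R)\ge(L-\lp(R))/2\ge0$. For $a\in A$ we have $\lp_a\ge v(a\mid S)$, so $p_a-v(a\mid S)\ge e_a/2\ge0$. Therefore
\begin{equation}\label{eq:slack}
2\sigma\ge e(A)+\big(L-\lp(R)\big).
\end{equation}

Next we bound $X$ in two ways. Monotonicity gives $v(A\mid S\setminus R)\le L+v(A\mid S)$, so $X\le L$ by \eqref{eq:sub}. For the second bound, each $a\in A$ satisfies
\begin{align*}
v(a\mid S\setminus R)-v(a\mid S)
&=L-v\big(R\mid (S\setminus R)+a\big)\\
&\le L-\sum_{r\in R}v(r\mid S+a-r)\\
&\le L-\lp(R)+|R|\,e_a ,
\end{align*}
by \eqref{eq:sub} and Lemma~\ref{lem:pair}. Summing over $a$, and using \eqref{eq:sub} and \eqref{eq:slack}, we obtain
\[
X\le|A|\big(L-\lp(R)\big)+|R|\,e(A)\le2m\sigma .
\]
Average the bounds $X\le2m\sigma$ and $X\le L$ with weights $\frac1{2m}$ and $1-\frac1{2m}$. The result is $X\le\sigma+(1-\frac1{2m})L$, which implies \eqref{eq:goal}.

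Finally, by monotonicity some optimal allocation assigns all items, and that allocation is 2-optimal.
\end{proof}

\section{Non-Existence in Markets with Coverage Buyers}

We now show that Theorem~\ref{thm:exist} is nearly tight. In our market two buyers compete for one item, whose two prices are almost equal. Each buyer can replace this item by a large set of small items. The other buyer barely misses any one of the small items, which keeps them cheap, but she will not part with two.

\begin{theorem}\label{thm:nonexist}
Let $N\ge2$ and $1\le\alpha<2-\frac1N$. Some market with $2N+1$ items and two coverage buyers has no $\alpha$-EE. Consequently, for every $m\ge5$,
\[
2-\frac2{m-2}\le\alpha^*(m)\le2-\frac1{2m}.
\]
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ with $2N\varepsilon<2-\frac1N-\alpha$. The market has an item $g$ and two disjoint sets $Z_1,Z_2$ of $N$ further items each. Buyer $i\in\{1,2\}$ has the following needs:
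\begin{itemize}
\item $\{g,z\}$ with weight $1/N$, for each $z\in Z_i$;
\item $\{z\}$ with weight $\varepsilon$, for each $z\in Z_{3-i}$;
\item $\{z,z'\}$ with weight $2$, for each pair of distinct items $z,z'\in Z_{3-i}$.
\end{itemize}
Suppose that $(\bS,\bp)$ is an $\alpha$-EE. We apply Lemma~\ref{lem:bracket} repeatedly.

The singleton needs imply that all items of $Z_1\cup Z_2$ are allocated. If buyer $i$ held two items $z,z'\in Z_i$, then $\lp_z\ge2>\alpha/N\ge\alpha\hp_z$, which is impossible. So she holds at most one item of $Z_i$.

A buyer without $g$ therefore has marginal value at least $1-\frac1N>0$ for it. Thus $g$ is allocated, say to buyer~1, and $p_g\ge1-\frac1N$.

If buyer~1 held some $z\in Z_1$, then $\hp_z=0<\varepsilon\le\lp_z$, which is again impossible. So buyer~2 holds all of $Z_1$. Each $z\in Z_1$ then has $\hp_z=\varepsilon$, and hence $p_z\le2\varepsilon$.

Now let buyer~1 give up $R=\{g\}$ and take $A=Z_1$. Her value does not change, and $v_1(g\mid S_1-g)=1$. Inequality~\eqref{eq:ee} gives
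\[
0\le2N\varepsilon-\Big(1-\frac1N\Big)+(\alpha-1),
\]
contrary to the choice of $\varepsilon$.

For the lower bound on $\alpha^*(m)$, take $N=\lfloor(m-1)/2\rfloor\ge(m-2)/2$, and add a worthless item if $m$ is even. The upper bound is Theorem~\ref{thm:exist}.
\end{proof}

\section{Properties of Equilibria in Ranked Markets}\label{sec:ranked}

This section develops the tools for the main theorem. There are two coverage buyers, Alice and Bob. The weights of their needs are so far apart that Lemma~\ref{lem:bracket} determines who holds an item.

\begin{definition}[\textbf{Ranked market}]
In a \emph{ranked market} with $m$ items there are at most $Q=m2^{m+1}$ needs, and every item is a singleton need of some buyer. Each need has a positive integer \emph{rank} $\rho$ and weight $K^{\rho}$, where $K=\lceil\alpha\rceil Q+1$. Given an allocation, a need $C$ is \emph{pivotal} for $j\in C$ if the buyer who has this need holds no item of $C-j$.
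\end{definition}

A buyer's marginal value for $j$, relative to the rest of her bundle, is the total weight of her needs that are pivotal for $j$.

\begin{lemma}\label{lem:rank}
In an $\alpha$-EE of a ranked market, all items are allocated. Moreover, suppose that a buyer has a need that is pivotal for $j$ and outranks all needs of the other buyer that are pivotal for $j$. Then she holds $j$.
\end{lemma}

\begin{proof}
Singleton needs are always pivotal, so all items are allocated by Lemma~\ref{lem:bracket}. Let $\rho$ be the rank of the given need. If the other buyer held $j$, then $\lp_j\ge K^\rho>\alpha QK^{\rho-1}\ge\alpha\hp_j$, contradicting Lemma~\ref{lem:bracket}.
\end{proof}

\begin{definition}[\textbf{Gate}]
Let $g$ be an item, and let $\mathcal C$ be a family of sets of other items. We call $g$ an \emph{Alice gate} with family $\mathcal C$ if, for some $\rho$:
\begin{enumerate}
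\item Alice has the need $C+g$ with rank $\rho$, for each $C\in\mathcal C$;
\item Bob has the need $\{g\}$ with rank $\rho-1$;
\item every other need that contains $g$ has rank below $\rho-1$.
\end{enumerate}
A \emph{Bob gate} is defined by exchanging the buyers.
\end{definition}

\begin{lemma}\label{lem:gate}
In an $\alpha$-EE of a ranked market, Alice holds an Alice gate if and only if Bob holds all of some set in its family. The symmetric statement holds for Bob gates.
\end{lemma}

\begin{proof}
If Bob holds all of $C\in\mathcal C$, then Alice's need $C+g$ is pivotal for $g$ and outranks all of Bob's needs that contain $g$. Otherwise, none of her needs $C+g$ is pivotal for $g$, and Bob's need $\{g\}$ outranks her remaining needs that contain $g$. Lemma~\ref{lem:rank} applies in both cases.
\end{proof}

A \emph{bit} is a pair of items $(u^0,u^1)$. It \emph{reads} $c\in\{0,1\}$ if Bob holds $u^c$ and Alice holds $u^{1-c}$.

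\begin{lemma}\label{lem:function}
Let $u_1,\ldots,u_k$ be bits, and let $F:\{0,1\}^k\to\{0,1\}$ be known to one buyer. Two gates can form a bit $(o^0,o^1)$ that reads $F(c)$ in every $\alpha$-EE in which $u_1,\ldots,u_k$ read $c_1,\ldots,c_k$. Their families contain $2^k$ sets in total, and the other buyer's needs do not depend on $F$.
\end{lemma}

\begin{proof}
If Alice knows $F$, then for $b\in\{0,1\}$ let $o^{1-b}$ be an Alice gate with family
\[
\big\{\{u_1^{c_1},\ldots,u_k^{c_k}\}:F(c)=b\big\}.
\]
If Bob knows $F$, let $o^b$ be a Bob gate with family $\big\{\{u_1^{1-c_1},\ldots,u_k^{1-c_k}\}:F(c)=b\big\}$. Now apply Lemma~\ref{lem:gate}.
\end{proof}

\section{Complexity in Markets with Two Coverage Buyers}

We are now ready for the main theorem. In the communication model, each buyer knows only her own valuation, and both must learn the equilibrium allocation.

\begin{theorem}\label{thm:hard}
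Fix $\alpha\ge2$, and consider markets with two coverage buyers.
\begin{enumerate}
\item Every randomized protocol that finds an $\alpha$-EE with probability at least $2/3$ uses $2^{\Omega(\sqrt m)}$ bits, even when all values are integers with $O(m^2)$ bits.
\item When the needs are listed explicitly with weights in binary, finding an $\alpha$-EE is PLS-complete.
\end{enumerate}
\end{theorem}

Both parts follow from a single reduction, which starts from the following kind of problem.

\begin{definition}[\textbf{Split search problem}]
A \emph{word} is an element of $\{0,1\}^\ell$. For a given $D\le\ell$, its \emph{score} $\Phi(w)$ is the integer with binary digits $w_1\cdots w_D$, where $w_1$ is the most significant. Each buyer has a list of \emph{forbidden patterns}, which are partial assignments to the $\ell$ positions. A word is \emph{valid} if it matches no pattern of either buyer.

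A program with $s$ steps computes a map $\nxt$ that sends every word to a valid word with positive score. Each step applies a Boolean function, known to a designated buyer, to some input positions and results of earlier steps. The wiring of the program is public. A \emph{solution} is a valid word $w$ with $\Phi(\nxt(w))\le\Phi(w)$.
\end{definition}

\begin{proposition}\label{prop:reduction}
Every split search problem gives a ranked market with $O(D\ell+s)$ items, such that a solution can be read from the allocation of any $\alpha$-EE. Each buyer can construct her valuation from her own data. If every step has at most two arguments, the construction takes polynomial time.
\end{proposition}

We describe the market, establish two lemmas about its equilibria, and then prove the proposition and the theorem. The market has one register for each digit of the score. The locked registers certify a lower bound on the score of a stored word. If the program produces a word that beats this bound, then another register is forced to lock.

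\subsection{The Market}

For each level $t\in[D]$ there is a \emph{register} of $\ell$ bits $(r_{t,k}^0,r_{t,k}^1)$, $k\in[\ell]$. All other items are gates. We create the gates in the order below. Each gate gets two consecutive ranks, lower than those of all earlier gates, and the last gate gets ranks $4$ and $3$. The family of a gate uses only earlier gates and register items, and all remaining needs have rank $1$ or $2$. Hence the third condition in the definition of a gate always holds.

\paragraph{Locks and flags.}
For $t=1,\ldots,D$ in turn, create five gates $a_t,b_t,n_t,y_t^0,y_t^1$.

The item $a_t$ is an Alice gate. Its family $\mathcal A_t$ consists of:
\begin{itemize}
\item[(A1)] $\{r_{t,k}^0,r_{t,k}^1\}$, for each $k\in[\ell]$;
\item[(A2)] $\{r_{t,k}^{c_k}:k\in I\}$, for each pattern $(c_k)_{k\in I}$ forbidden by Alice;
\item[(A3)] $\{r_{t,t}^0\}$;
\item[(A4)] $\{r_{t,k}^{c},y_k^{1-c}\}$, for each $k<t$ and $c\in\{0,1\}$.
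\end{itemize}
The item $b_t$ is a Bob gate. Its family $\mathcal B_t$ consists of:
\begin{itemize}
\item[(B1)] $\{r_{t,k}^0,r_{t,k}^1\}$, for each $k\in[\ell]$;
\item[(B2)] $\{r_{t,k}^{1-c_k}:k\in I\}$, for each pattern $(c_k)_{k\in I}$ forbidden by Bob.
\end{itemize}
Level $t$ is \emph{locked} if Bob holds $a_t$ and Alice holds $b_t$.

The items $n_t$, $y_t^0$ and $y_t^1$ are Alice gates with families $\{\{b_t\}\}$, $\{\{a_t,n_t\}\}$ and $\{\{y_t^0\}\}$, respectively. By Lemma~\ref{lem:gate}, in equilibrium the \emph{flag} $(y_t^0,y_t^1)$ reads $1$ if level $t$ is locked, and reads $0$ otherwise. Denote its reading by $y_t$.

\paragraph{Masks.}
For each $t$ and $k$, create an Alice gate $\mu_{t,k}^0$ with family $\{\{y_t^1,r_{t,k}^1\}\}$, and then an Alice gate $\mu_{t,k}^1$ with family $\{\{\mu_{t,k}^0\}\}$. In equilibrium, this bit reads $1$ if level $t$ is locked and Bob holds $r_{t,k}^1$, and reads $0$ otherwise. Denote its reading by $\mu_{t,k}$.

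\paragraph{The program.}
Using Lemma~\ref{lem:function} on $O(D\ell)$ steps with at most two arguments, compute
\[
w^{(0)}_k=0,\qquad
w^{(t)}_k=\big(w^{(t-1)}_k\wedge\neg y_t\big)\vee\mu_{t,k},\qquad
w^*=w^{(D)} .
\]
Then implement the $s$ steps of the program in the same way. This gives bits $(o_k^0,o_k^1)$, $k\in[\ell]$, that read the \emph{target} word $z=\nxt(w^*)$ in equilibrium. None of these gates uses a register item directly.

\paragraph{Copy needs.}
For all $t,k$ and $c\in\{0,1\}$, give Alice the need $\{r_{t,k}^c,o_k^{1-c}\}$ with rank $2$, and give Bob the need $\{r_{t,k}^c\}$ with rank $1$. Alice's copy need is pivotal for $r_{t,k}^c$ exactly when $c=1-z_k$.

\medskip
Each gate contributes at most $2^m+1$ needs, and each register item contributes two. Every item is a singleton need. The market is therefore ranked.

\subsection{Equilibria of the Market}

Fix an $\alpha$-EE. Say that a word $w$ \emph{fits} level $t$ if it is valid, $w_t=1$, and $w_k=y_k$ for all $k<t$.

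\begin{lemma}\label{lem:locked}
If level $t$ is locked, then its register reads a word that fits level $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gate}, Bob holds no set of $\mathcal A_t$ in full, and Alice holds no set of $\mathcal B_t$ in full. By (A1) and (B1), each pair in the register is split between the buyers, so the register reads a word $w$. This word is valid by (A2) and (B2). It has $w_t=1$ by (A3), and $w_k=y_k$ for $k<t$ by (A4).
\end{proof}

\begin{lemma}\label{lem:unlocked}
If the target $z$ fits level $t$, then level $t$ is locked.
\end{lemma}

\begin{proof}
Suppose that level $t$ is not locked. Partition its register into
\[
U_A=\{r_{t,k}^{1-z_k}:k\in[\ell]\},
\qquad
U_B=\{r_{t,k}^{z_k}:k\in[\ell]\}.
\]
Since $z$ fits level $t$, we have:
\begin{itemize}
\item[(a)] Every set of $\mathcal A_t$ meets $U_A$ or contains a flag item held by Alice.
\item[(b)] Every set of $\mathcal B_t$ meets $U_B$.
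\end{itemize}

An item of this register appears only in the needs $C+a_t$ with $C\in\mathcal A_t$, the needs $C+b_t$ with $C\in\mathcal B_t$, the mask needs of level $t$, and its copy needs. We call the first two kinds Alice's and Bob's \emph{lock needs}. Since $y_t=0$, Alice holds $y_t^1$, so no mask need is pivotal for an item of the register. Alice's copy needs are pivotal for the items of $U_A$ and not for those of $U_B$. Lemma~\ref{lem:rank} thus gives:
\begin{itemize}
\item[(c)] Alice holds $j\in U_A$, unless one of Bob's lock needs is pivotal for $j$.
\item[(d)] Bob holds $j\in U_B$, unless one of Alice's lock needs is pivotal for $j$.
\end{itemize}

As the level is not locked, Alice holds $a_t$ or Bob holds $b_t$.

\emph{Case 1: Alice holds $a_t$.} None of her lock needs is pivotal for an item of the register, so Bob holds $U_B$ by (d). By (b), none of his lock needs is then pivotal for an item of $U_A$. So Alice holds $U_A$ by (c).

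\emph{Case 2: Bob holds $b_t$.} None of his lock needs is pivotal for an item of the register, so Alice holds $U_A$ by (c). By (a), none of her lock needs is then pivotal for an item of $U_B$. So Bob holds $U_B$ by (d).

In both cases Alice holds $U_A$ and Bob holds $U_B$. By (a), (b) and Lemma~\ref{lem:gate}, Bob holds $a_t$ and Alice holds $b_t$. The level is therefore locked, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $Y$ be the integer with binary digits $y_1\cdots y_D$. Suppose that $\Phi(z)>Y$. At the first digit $t$ where the two differ, $z_t=1$ and $y_t=0$. Since $z$ is valid, it fits the unlocked level $t$, contradicting Lemma~\ref{lem:unlocked}. Hence $\Phi(z)\le Y$.

As $\Phi(z)>0$, some level is locked. Let $t$ be the last one. By construction, $w^*$ is the word in register $t$, and by Lemma~\ref{lem:locked} it fits level $t$. So $w^*$ is valid, and its first $t$ digits are those of $Y$. The remaining digits of $Y$ are zero. Therefore
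\[
\Phi(w^*)\ge Y\ge\Phi(z)=\Phi(\nxt(w^*)),
\]
and $w^*$ is a solution.

The bounds on the number of items and on the running time follow from the construction. A buyer's patterns and step functions enter only her own needs, and everything else is public.
\end{proof}

\subsection{The Lower Bounds}

We use two known results. A \emph{local maximum} of a function on $\{0,1\}^q$ is a point whose value cannot be increased by changing one coordinate.

\begin{theorem}[\cite{BDN19}]\label{thm:bdn}
Let Alice and Bob hold functions $f_A$ and $f_B$ from $\{0,1\}^q$ to $\{1,\ldots,W\}$, for a suitable $W=2^{O(q)}$. Finding a local maximum of $f_A+f_B$ requires $2^{\Omega(q)}$ bits of bounded-error randomized communication.
\end{theorem}

\begin{theorem}[\cite{JPY88}]\label{thm:jpy}
Given a Boolean circuit whose output is read as a binary integer, finding a local maximum of its output is PLS-complete.
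\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Every market considered here has an $\alpha$-EE, by Theorem~\ref{thm:exist}.

\emph{Communication.} Let $f_A,f_B$ be as in Theorem~\ref{thm:bdn}. A word encodes a triple $(\phi,x,a)$, where $\phi$ is the score, $x\in\{0,1\}^q$, and $a$ is an integer. Thus $D,\ell=O(q)$. Alice forbids all words with $a\ne f_A(x)$, and Bob forbids all words with $\phi\ne a+f_B(x)$.

The program first computes $f_A$ at $x$ and at its $q$ neighbors, using $O(q^2)$ steps known to Alice. It then outputs the valid word of a point that maximizes $f_A+f_B$ among these $q+1$ points. Each output position is a function, known to Bob, of $x$ and the results of Alice's steps. The output score is positive, and the point $x$ of any solution is a local maximum.

Proposition~\ref{prop:reduction} gives a market with $m=O(q^2)$ items, which the buyers build without communicating. Finding an $\alpha$-EE therefore requires $2^{\Omega(q)}=2^{\Omega(\sqrt m)}$ bits. Other values of $m$ are handled by adding worthless items. The ranks are at most $2m+2$ and $\log K=O(m)$, so all values have $O(m^2)$ bits.

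\emph{PLS-completeness.} Take a circuit as in Theorem~\ref{thm:jpy}, with fan-in at most two, and modify it to add $1$ to its output. A word lists the output, the input, and the values of all internal nodes. Alice forbids every assignment to a node and its arguments that violates the node's truth table. Bob forbids nothing. There are polynomially many patterns, and the valid words are exactly the correct evaluations.

The program evaluates the circuit at the word's input and at all its neighbors, and returns the valid word with the largest score. This takes polynomially many steps with at most two arguments. Any solution gives a local maximum, so Proposition~\ref{prop:reduction} proves PLS-hardness.

For membership, finding a 2-optimal allocation is a PLS problem, and Theorem~\ref{thm:exist} turns any such allocation into an $\alpha$-EE in polynomial time.
\end{proof}

Large numbers are necessary for this hardness. With integer values, local search reaches a 2-optimal allocation after at most $\sum_i v_i([m])$ improvements. Theorem~\ref{thm:exist} therefore gives a polynomial-time algorithm whenever the values are polynomially bounded integers.

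\appendix

\section{A lower bound for budget-additive buyers}\label{app:ba}

\begin{theorem}
Let $N\ge2$ and $1\le\alpha<2-\frac1N$. Some market with $2N+1$ items and four budget-additive buyers has no $\alpha$-EE.
\end{theorem}

\begin{proof}
Take $g,Z_1,Z_2$ and $\varepsilon$ as in Theorem~\ref{thm:nonexist}. For $i\in\{1,2\}$, let
\[
v_i(T)=\min\Big\{1,\ |T\cap\{g\}|+\frac{|T\cap Z_i|}{N}\Big\},
\qquad
v_{i+2}(T)=\min\big\{2(N-1)+\varepsilon,\ 2|T\cap Z_i|\big\}.
\]
Suppose that $(\bS,\bp)$ is an $\alpha$-EE, and apply Lemma~\ref{lem:bracket}.

An item of $Z_i$ that buyer $i+2$ does not hold has positive marginal value for her. It must therefore be allocated with a positive holding price, so buyer $i$ holds it and does not hold $g$. There is at most one such item, since otherwise it would have outside price $2$ and holding price at most $1/N$.

Each of buyers 1 and 2 thus has marginal value at least $1-\frac1N$ for $g$ if she does not hold it. Since $g$ is worthless to buyers 3 and 4, one of the first two holds it, say buyer~1. Then $p_g\ge1-\frac1N$, and buyer~3 holds all of $Z_1$ at prices of at most $2\varepsilon$ each. As in Theorem~\ref{thm:nonexist}, Inequality~\eqref{eq:ee} fails for buyer~1 with $R=\{g\}$ and $A=Z_1$.
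\end{proof}

\end{document}
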